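# Dispersion and Third-Order Coding Rate of Noncoherent Multiple-Antenna Rayleigh-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum coding rate of the multiple-antenna Rayleigh block-fading channel with no channel state information and a power constraint on each coherence interval. We determine the channel dispersion at every SNR, for all numbers of antennas and all error probabilities. If there are no more transmit than receive antennas, or if there is one receive antenna, we determine the logarithm of the largest code size up to a bounded term. The converse requires no explicit knowledge of the capacity-achieving input. We also show that unitary space-time modulation (USTM) achieves capacity exactly at all sufficiently low SNRs and, if the coherence interval is long enough, at all sufficiently high SNRs. With several antennas at both ends, it then fails to do so at some SNRs in between.

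## I. Introduction

The receiver of a short packet has few symbols from which to learn the fading, and each additional transmit antenna adds coefficients to be learnt. Durisi, Koch, Östman, Polyanskiy, and Yang [1] quantified this effect through upper and lower bounds on the maximum coding rate. Their bounds are numerically close, but both are built on USTM, and it is not clear from them when they agree even to first order.

For many channels, such bounds lead to a normal approximation [2]. Here the capacity-achieving input is unknown, and for several transmit antennas the best available approximation is accurate only as the SNR grows [3]. In this paper we obtain one that holds at every SNR.

*Contributions:* Consider $m_t$ transmit antennas, $m_r$ receive antennas, and codewords spanning $l$ coherence intervals of length $n_c$. Let $M^*$ be the largest code size at error probability $\epsilon$. With $C$ and $V_\epsilon$ the single-letter quantities of Section III, define $\delta_l$ by

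$$\ln M^*=lC-\sqrt{lV_\epsilon}\,Q^{-1}(\epsilon)+\tfrac12\ln l+\delta_l .\tag{1}$$

- For all parameters, $\delta_l$ is bounded below and is $o(\sqrt l)$. Thus $V_\epsilon$ is the dispersion per coherence interval.
- If $\min\{m_t,n_c\}\le m_r$ or $m_r=1$, then $\delta_l=O(1)$ at every SNR.
- If $n_c>\min\{m_t,m_r\}+m_r$, USTM achieves capacity exactly above a finite SNR. There $C$ and $V_\epsilon$ are explicit, and $\delta_l=O(1)$ uniformly in the SNR.

One case is not fully settled. If $2\le m_r<\min\{m_t,n_c\}$ and $\epsilon\neq1/2$, we prove $\delta_l=O(1)$ only in the SNR ranges of Theorem 4(a) and (b).

*Notation:* $\|\cdot\|$ is the Frobenius norm, $Q$ is the Gaussian tail function, and $z=Q^{-1}(\epsilon)$. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The variables $E,E_1,E_2,\dots$ are independent unit-mean exponentials. The letter $c$ denotes positive constants that may change between occurrences.

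## II. System Model

In the $i$th coherence interval, the input $X_i\in\mathbb C^{n_c\times m_t}$ produces the output

$$Y_i=X_iH_i+W_i\in\mathbb C^{n_c\times m_r}.\tag{2}$$

All entries of all $H_i$ and $W_i$ are independent $\mathcal{CN}(0,1)$, and their realizations are unknown at both ends. We assume $n_c\ge2$. As in [1], every input satisfies

$$\|X_i\|^2=n_c\rho,\qquad \rho>0.\tag{3}$$

Given $X$, the columns $y_1,\dots,y_{m_r}$ of $Y$ are independent $\mathcal{CN}(0,K)$, where $K=I+XX^H$. The density of $Y$ is

$$w_K(Y)=(\pi^{n_c}\det K)^{-m_r}e^{-\operatorname{tr}(K^{-1}YY^H)}.$$

We therefore regard $K$ as the input. It ranges over a compact set $\mathcal K$. Its eigenvalues are $k=(k_1,\dots,k_{n_c})$, and at most $r=\min\{m_t,n_c\}$ of them differ from $1$.

## III. Maximum Coding Rate

Let $M^*$ be the largest number of codewords in $\mathcal K^l$ that can be decoded with maximal error probability at most $\epsilon\in(0,1)$. The maximum coding rate is $R^*=(\ln M^*)/(ln_c)$. All our results also hold for average error probability, because we prove achievability for the maximal error and the converse for the average error.

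For a distribution $\nu$ on $\mathcal K$, let $q_\nu=\int w_K\,d\nu$, and let $I(\nu)$ be the mutual information. Let $C=\max_\nu I(\nu)$, let $q^*$ be the output density of a maximizer, and set

$$\imath(K;Y)=\ln\frac{w_K(Y)}{q^*(Y)},\qquad D(K)=\mathbb E_K[\imath],\qquad V(K)=\operatorname{Var}_K[\imath].$$

Write $D(\nu)$ and $V(\nu)$ for the $\nu$-averages of $D$ and $V$. Define

$$V_\epsilon=\begin{cases}\min\{V(\nu):I(\nu)=C\},&\epsilon\le1/2,\\ \max\{V(\nu):I(\nu)=C\},&\epsilon>1/2.\end{cases}$$

**Lemma 1.**

1. The maximum $C$ is attained and positive. The density $q^*$ is unique, is invariant under $Y\mapsto UY$ for unitary $U$, and differs from $w_K$ for every positive definite $K$.
2. $D\le C$ on $\mathcal K$, and $\nu$ achieves capacity if and only if $q_\nu=q^*$ and $D(\nu)=C$.
3. The function $\phi=-\ln q^*$ and all its derivatives are polynomially bounded.
4. $D$ and $V$ are symmetric real-analytic functions of $k\in(0,\infty)^{n_c}$, and $V>0$.

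*Proof:* Since $I\preceq K\preceq(1+n_c\rho)I$, we have $q_\nu\le ce^{-\|Y\|^2/c}$ and $|\ln q_\nu|\le c(1+\|Y\|^2)$. Hence $I(\nu)$ is weakly continuous and attains its maximum. The maximum is positive because $\mathcal K$ is not a single point.

The saddle-point theorem [4] states that $q^*$ is unique and that $D\le C$. Uniqueness gives invariance, and the identity $I(\nu)=D(\nu)-D(q_\nu\|q^*)$ completes part 2.

Suppose $q^*=w_{K_0}$. The second and fourth moments of $u^Hy_1$ then show that $u^HKu$ is almost surely constant under an optimal input, for every vector $u$. This forces $C=0$, a contradiction. Thus $w_K/q^*$ is never constant, and $V>0$.

Each ratio $\partial^\beta q^*/q^*$ is an average of polynomials with bounded coefficients, which gives part 3. Finally, Gaussian integrals of polynomially bounded functions are analytic in the variances. ∎

## IV. Relation to Previous Results

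*Capacity:* Marzetta and Hochwald [5] showed that an isotropic input is optimal. USTM over $j$ antennas is the input $K=I+(n_c\rho/j)\Pi$, where $\Pi$ is a uniformly distributed projection of rank $j$. It attains capacity up to a term vanishing at high SNR when $m_t\le m_r$ and $n_c\ge m_t+m_r$ [6], [7]. Theorem 4 makes this optimality exact when the second inequality is strict, and shows that it need not be exact otherwise.

*Nonasymptotic bounds:* The dependence-testing (DT) bound of [1] uses USTM inputs. The meta-converse (MC) bound of [1] uses the USTM output distribution and contains a supremum over power allocations. It is conjectured in [1, Sec. VII] that equal power on a subset of the antennas attains this supremum.

*Normal approximations:* For $m_t=1$, the set $\mathcal K$ is one unitary orbit, so USTM is optimal by symmetry. The single-antenna channel is treated in [8], [9]. The dispersion with channel knowledge at the receiver is found in [10].

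The closest result is that of Qi and Koch [3]. They assume $m_t\le m_r$, $n_c\ge m_t+m_r$, and $\epsilon<1/2$, and they impose (3) with inequality. They give the first two coefficients in (1) up to errors that vanish as $\rho\to\infty$, with a remainder $O(\ln l)$ that is uniform in $\rho$. At a fixed SNR, this determines neither coefficient. Our results also cover their power constraint (Remark 1), although we do not prove uniformity in $\rho$ when $n_c=m_t+m_r$.

*Third-order terms:* For nonsingular discrete memoryless channels, the term $\frac12\ln l$ is due to Polyanskiy [11, Sec. 3.4.5] and Tomamichel and Tan [12], and was refined by Moulin [13]. Our achievability proof adapts [11]. From [12] and [13] we take the idea of perturbing $q^*$ on the scale $l^{-1/2}$. Their proofs rely on finite alphabets, and Lemma 2 replaces that assumption.

## V. Asymptotic Bounds on the Maximum Coding Rate

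### A. Estimating the Conditional Variance

A codeword might profit from an atypical value of $\sum_iV(K_i)$. The next lemma shows that such a value is visible at the output, where the auxiliary distribution of the converse can exploit it.

**Lemma 2.**

(a) If $r\le m_r$, there is a polynomially bounded function $g$ such that $V(K)=\mathbb E_K[g(Y)]$ for all $K\in\mathcal K$.

(b) If $m_r=1$ and $r\ge2$, there are a bounded function $g$ and a constant $A$ such that $|V(K)-\mathbb E_K[g(Y)]|\le A\sqrt{C-D(K)}$ for all $K\in\mathcal K$.

*Proof:* See Appendices A and B. ∎

### B. Lower Bound

**Theorem 1.** For all parameters, $\ln M^*\ge lC-z\sqrt{lV_\epsilon}+\frac12\ln l-O(1)$.

*Proof:* See Appendix C. ∎

### C. Upper Bound

**Theorem 2.** Let $\mathcal G$ be a finite set of polynomially bounded functions that contains $0$ and whose members have mean zero under $q^*$. Let $v>0$ and $\eta,A\ge0$. Suppose that every $\nu$ satisfies

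$$z\bigl(\sqrt v-\sqrt{V(\nu)}\bigr)\le\eta+\max_{g\in\mathcal G}\mathbb E_{q_\nu}[g]+A\sqrt{C-D(\nu)}.\tag{4}$$

Then $\ln M^*\le lC-z\sqrt{lv}+\eta\sqrt l+\frac12\ln l+O(1)$.

*Proof:* See Appendix D. ∎

### D. Normal Approximation

**Theorem 3.** Fix any $m_t,m_r\ge1$, $n_c\ge2$, $\rho>0$, and $\epsilon\in(0,1)$.

(a) In (1), $\delta_l$ is bounded below and $\delta_l=o(\sqrt l)$. If $\epsilon=1/2$, then $\delta_l=O(1)$.

(b) If $\min\{m_t,n_c\}\le m_r$ or $m_r=1$, then all capacity-achieving inputs have the same value of $V(\nu)$, and $\delta_l=O(1)$.

*Proof:* Theorem 1 gives the lower bounds.

For (a), take $v=V_\epsilon$ and fix $\eta>0$. The left side $f(\nu)$ of (4) is weakly continuous, and it is nonpositive when $\nu$ achieves capacity. By Lemma 1, each $\nu$ in the compact set $\{f\ge\eta\}$ therefore has $D(\nu)<C$ or $q_\nu\ne q^*$. In the second case, some bounded $g$ satisfies $\mathbb E_{q^*}[g]=0<\mathbb E_{q_\nu}[g]$.

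These strict inequalities are open conditions on $\nu$. Compactness thus gives a finite set $\mathcal G\ni0$ for which $\max_g\mathbb E_{q_\nu}[g]+\sqrt{C-D(\nu)}$ is bounded away from zero on $\{f\ge\eta\}$. Multiplying by a large constant yields (4). Theorem 2 gives $\limsup\delta_l/\sqrt l\le\eta$, and $\eta$ is arbitrary. If $\epsilon=1/2$, then $z=0$ and (4) holds with $\eta=0$.

For (b), take $g$ from Lemma 2 and set $v=\mathbb E_{q^*}[g]$. By Jensen's inequality,

$$|V(\nu)-v|\le|\mathbb E_{q_\nu}[g-v]|+A\sqrt{C-D(\nu)}.$$

Hence $V(\nu)=v$ for every optimal $\nu$. Since $|\sqrt v-\sqrt{V(\nu)}|\le|v-V(\nu)|/\sqrt v$, condition (4) holds with $\eta=0$ and $\mathcal G=\{0,\pm z(g-v)/\sqrt v\}$. ∎

*Remark 1:* Theorem 3(a), the case $\min\{m_t,n_c\}\le m_r$ of Theorem 3(b), and Theorem 4(a) also hold when (3) is relaxed to $\|X_i\|^2\le n_c\rho$. The proofs are the same, with $\mathcal K$ enlarged accordingly.

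## VI. Exact Optimality of USTM

When USTM over $j$ antennas achieves capacity, $q^*$ is its output density. Let $S_j$ denote the corresponding information density, which is given in closed form in [1, Sec. V-B].

**Theorem 4.** Let $m=\min\{m_t,m_r\}$.

(a) Suppose $n_c>m+m_r$. There is $\rho_1<\infty$ such that USTM over $m$ antennas achieves capacity for all $\rho\ge\rho_1$, with $C=\mathbb E[S_m]$ and $V_\epsilon=\operatorname{Var}[S_m]$. Moreover, $|\delta_l|\le c$ for $l\ge l_0$, where $c$ and $l_0$ do not depend on $\rho\ge\rho_1$.

(b) For every $n_c\ge2$, there is $\rho_0>0$ such that USTM over one antenna achieves capacity for all $\rho\le\rho_0$, with $C=\mathbb E[S_1]$, $V_\epsilon=\operatorname{Var}[S_1]$, and $\delta_l=O(1)$.

(c) If $m_t=m_r\ge2$ and $n_c=2m$, then USTM over $m$ antennas fails to achieve capacity for all sufficiently large $\rho$.

(d) If $m\ge2$ and $n_c>m+m_r$, there is a nonempty open set of SNRs at which USTM fails to achieve capacity for every number of active antennas.

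*Proof:* See Appendix E. ∎

*Remark 2:* Parts (a) and (b) are proved with $\mathcal G=\{0\}$, in which case Appendix D evaluates the relaxed MC bound of [1]. In these SNR ranges, that bound is therefore within $O(1)$ nats of $\ln M^*$. By the Berry–Esseen theorem, the same holds when its supremum is replaced by the USTM allocation. This confirms the conjecture of [1] there, up to $O(1)$ nats. At the SNRs of part (d), the DT bound of [1] is not tight even to first order.

## VII. Conclusions

We have determined the dispersion of the noncoherent Rayleigh block-fading channel at every SNR. For $\min\{m_t,n_c\}\le m_r$ and for $m_r=1$, we have determined $\ln M^*$ to within a constant. It remains open whether the remainder is bounded at all SNRs when $2\le m_r<\min\{m_t,n_c\}$. Explicit values of $\rho_0$ and $\rho_1$ would also be useful.

In the appendices we write $T=n_c$ and $N=m_r$.

## Appendix A: Proof of Lemma 2(a)

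Take $K=\operatorname{diag}(k_1,\dots,k_r,1,\dots,1)$ and regard $V$ as a symmetric function of $k\in(0,\infty)^r$. Let $\mathcal P$ be the space of functions on $[0,\infty)^r$ that are smooth up to the boundary and whose derivatives of all orders are polynomially bounded. Let $\mathcal A$ be the space of functions

$$k\mapsto\mathbb E[\chi(k_1E_1,\dots,k_rE_r)],\qquad\chi\in\mathcal P.$$

*Step 1: Closure properties.* Let $\Gamma^{(n)}$ be a Gamma variable with shape $n$ and unit scale. In one variable, integration by parts gives

$$k\,\mathbb E f(kE)=\mathbb E\int_0^{kE}f,\qquad \mathbb E f(k\Gamma^{(n+1)})=\mathbb E\bigl[(f+xf'/n)(k\Gamma^{(n)})\bigr].$$

By the first identity, $\mathcal A$ is closed under multiplication by each $k_i$. By the second, $\mathcal A$ contains $\mathbb E[\chi(k_1\Gamma_1,\dots,k_r\Gamma_r)]$ for every $\chi\in\mathcal P$ and all independent Gamma variables $\Gamma_i$ with positive integer shapes.

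*Step 2: $V\in\mathcal A$.* Let $Z,Z'$ be independent $T\times N$ matrices with independent $\mathcal{CN}(0,1)$ entries. Then

$$2V=\mathbb E\Bigl[\bigl(\phi(K^{1/2}Z)-\phi(K^{1/2}Z')-\|Z\|^2+\|Z'\|^2\bigr)^2\Bigr].$$

For $i\le r$, write row $i$ of $[Z,Z']$ as $\sqrt{\Gamma_i}\,\omega_i$. Here $\Gamma_i$ has shape $2N$, and $\omega_i$ is independent of it and uniform on the unit sphere. The two $\phi$ terms depend on $(k_i,\Gamma_i)$ only through $s_i=\sqrt{k_i\Gamma_i}$, while $\|Z\|^2-\|Z'\|^2$ is affine in the $\Gamma_i$. Expanding the square and averaging over the $\omega_i$ and the remaining rows gives

$$V=\sum_{|\beta|\le2}\mathbb E\bigl[\Gamma_1^{\beta_1}\cdots\Gamma_r^{\beta_r}f_\beta(s_1,\dots,s_r)\bigr].$$

By Lemma 1, each $f_\beta$ is smooth on $\mathbb R^r$ with polynomially bounded derivatives. It is even in each $s_i$, because $-\omega_i$ has the same law as $\omega_i$. These properties are preserved by the operator

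$$s_i^{-1}\partial_if(s)=\int_0^1(\partial_i^2f)(\dots,ts_i,\dots)\,dt .$$

Hence $f_\beta(\sqrt{x_1},\dots,\sqrt{x_r})\in\mathcal P$. Up to a constant, the factor $\Gamma_i^{\beta_i}$ only raises the shape of $\Gamma_i$. Step 1 now gives $V\in\mathcal A$, and then a function $\chi\in\mathcal P$ such that

$$\mathbb E[\chi(k_1E_1,\dots,k_rE_r)]=V(k)\prod_{j=1}^rk_j^{j-1}.\tag{5}$$

*Step 3: The estimator.* This step is in the spirit of the derivative principle for invariant matrix ensembles [14]. On $\mathcal P$, define $(R_{a,j}f)(x)=\mathbb Ef(x+aEe_j)$, where $e_j$ is the $j$th coordinate vector. Integration by parts shows that $R_{a,j}=(1-a\partial_j)^{-1}$. All these operators commute, so Cauchy's determinant identity gives

$$\det[R_{k_i,j}]_{i,j=1}^r=\Delta(k)\,\Delta(\partial)\prod_{i,j=1}^rR_{k_i,j}.\tag{6}$$

Apply the left side to $\chi$ and evaluate at $x=0$. By (5) and the symmetry of $V$, the result is $\Delta(k)V(k)$.

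Since $r\le N$, we can define

$$g(Y)=h(\|y_1\|^2,\dots,\|y_r\|^2),\qquad h=\Delta(\partial)\prod_{j=1}^r(1-\partial_j)^{T-r}\chi\in\mathcal P .$$

For any $K$ with the given eigenvalues, the variables $\|y_j\|^2$ are independent copies of $\sum_{i\le r}k_iE_i+\sum_{r<i\le T}E_i$. Therefore

$$\mathbb E_K[g]=\Bigl(\prod_jR_{1,j}^{T-r}\prod_{i,j}R_{k_i,j}\,h\Bigr)(0)=\Bigl(\Delta(\partial)\prod_{i,j}R_{k_i,j}\,\chi\Bigr)(0).$$

By (6), this equals $V(k)$ when the $k_i$ are distinct. By continuity, it equals $V(k)$ for all $k$. ∎

## Appendix B: Proof of Lemma 2(b)

Here $q^*(y)=e^{-\varphi(\|y\|^2)}$. The quantity $-\varphi''$ is the variance of $[K^{-1}]_{11}$ under a tilted optimal input. It is positive, since otherwise $q^*$ would be Gaussian. With $S=\sum_{i\le T}k_iE_i$,

$$D(k)=\mathbb E\varphi(S)-\sum_i\ln k_i+\text{const}.$$

We use the identity $\mathbb E[E_i\varphi'(S)]=\mathbb E\varphi'(S+k_iE)$, a device familiar from the outage problem [15]. Together with integration by parts, it gives

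$$k_i\partial_iD=h_k(k_i),\qquad h_k(x)=\mathbb E\varphi(S+xE)-\mathbb E\varphi(S)-1 .\tag{7}$$

By compactness, $h_k''(x)\le-c$ for all admissible $k$ and all $x\in[1,1+T\rho]$.

*Step 1: Reduction to a path.* Suppose three coordinates satisfy $k_1>k_2\ge k_3>1$. Replace them by the roots of $(x-k_1)(x-k_2)(x-k_3)+sx$. For small $s>0$, these roots are real, distinct, and greater than $1$, and their sum is unchanged. Along this move, a smooth symmetric function $f$ satisfies

$$\frac{df}{ds}=-\sum_{i=1}^3\frac{k_i\,\partial_if}{\prod_{j\le3,\,j\ne i}(k_i-k_j)}.$$

This is a smooth alternating function divided by $\Delta(k_1,k_2,k_3)$, so it is bounded. For $f=D$, it is minus a second divided difference of $h_k$, so $dD/ds\ge c$. Thus $|df/ds|\le A_f\,dD/ds$ for some constant $A_f$.

Given $k$, maximize $D$ over the compact set of admissible $k'$ satisfying

$$|f(k')-f(k)|\le A_f\bigl(D(k')-D(k)\bigr).$$

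A maximizer admits no further move. Up to order, it therefore lies on one of the segments

$$L_j=\{(\underbrace{b,\dots,b}_{j},a,1,\dots,1):\ 1\le a\le b,\ j(b-1)+a-1=T\rho\},\qquad1\le j<r.$$

These segments join into one path, parametrized by $b$. If $|f|\le c\sqrt{C-D}$ on the path, then

$$|f(k)|\le c\sqrt{C-D(k)}+A_f\bigl(C-D(k)\bigr)\le A\sqrt{C-D(k)}$$

for every admissible $k$. It thus suffices to bound $f=V-\mathbb E_K[g]$ on the path.

*Step 2: Zeros of $C-D$.* On the line containing $L_j$, the function $D$ is analytic for $a,b>0$ and tends to infinity as $a\downarrow0$. Hence $C-D$ has finitely many zeros on $L_j$, each of finite order.

Consider a zero at the junction $(b,\dots,b,1,\dots,1)$ of $L_{j-1}$ and $L_j$. We claim that its order is at most two on at least one of the two segments. Put $u(x)=h_k(x)/x$. By (7), the derivative of $D$ with respect to $a$ along $L_j$ is $u(1)-u(b)$.

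Suppose this derivative vanishes. The strictly concave function $h_k(x)-u(b)x$ then vanishes at $1$ and at $b$, so $u'(b)<0$. Along $L_{j-1}$, at the point with largest coordinate $b+\delta$, (7) gives

$$dD/d\delta=j(j-1)\,\delta\,\bigl(u'(b)+o(1)\bigr).$$

So the order on $L_{j-1}$ is two, which proves the claim.

*Step 3: Interpolation.* At each zero, select a segment on which the order is largest, and call this order $n$. It suffices to choose $g$ so that $f$ and its first $n-1$ derivatives along that segment vanish at the zero. On the other segment, if there is one, vanishing of $f$ alone is enough by Step 2.

We take $g$ to be a finite linear combination of the functions $e^{-\theta\|y\|^2}$, $\theta>0$. Their means are

$$\Lambda_k(\theta)=\prod_{i\le T}(1+k_i\theta)^{-1}.$$

Consider the $p$th derivative of $\Lambda_k$ along $L_j$, as a rational function of $\theta$. If $a<b$, it has a pole of exact order $j+p$ at $-1/b$.

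If $a=b$, put $x=\theta/(1+b\theta)$. Moving by $\delta$ along $L_j$ multiplies $\Lambda_k$ by $(1+\delta x)^{-j}(1-j\delta x)^{-1}$. The coefficient of $(\delta x)^p$ in this factor is

$$j^p\sum_{i=0}^p(-1)^ic_i,\qquad c_i=\binom{j+i-1}{i}j^{-i}.$$

We have $c_0=c_1=1$. The sequence $c_1,c_2,\dots$ is strictly decreasing if $j\ge2$, and constant if $j=1$. So the coefficient vanishes only if $p=1$, or if $j=1$ and $p$ is odd. In those cases the $p$th derivative of every smooth symmetric function vanishes, and no condition is needed. In all other cases the pole at $-1/b$ has exact order $j+1+p$.

The rational functions attached to the remaining conditions are linearly independent. Indeed, in a putative linear relation, take the largest $b$ and then the largest $p$ that occur. The resulting pole cannot cancel. Finitely many values of $\theta$ therefore suffice to meet all the conditions. ∎

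## Appendix C: Proof of Theorem 1

We use the Berry–Esseen theorem in the following form [2, Th. 44]. Consider a sum of independent variables with total variance $\sigma^2$ and total third absolute central moment $\tau$. Its standardized distribution function is within $6\tau/\sigma^3$ of the Gaussian one.

If $\sigma^2\ge l/c$ and $\tau\le cl$, such a sum $J$ falls in any unit interval with probability $O(l^{-1/2})$. Summing over unit intervals, as in [2, Lemma 47], gives

$$\mathbb E\bigl[e^{-J}1\{J\ge t\}\bigr]\le ce^{-t}/\sqrt l\quad\text{for all }t.\tag{8}$$

Choose an optimal $\nu$ with $V(\nu)=V_\epsilon$. Draw $M=\lceil\sqrt l\,e^\gamma\rceil$ codewords independently from $\nu^{\otimes l}$. Use maximum-likelihood decoding and count ties as errors. Let $J=\sum_i\imath(K_i;Y_i)$, evaluated at the transmitted codeword.

Let $\bar v=\mathbb E[\operatorname{Var}(\imath\mid Y)]$. The posterior of $K$ is equivalent to $\nu$, so $\bar v=0$ would force $\imath=0$ almost surely and $C=0$. Hence $\bar v>0$.

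Given $Y^l$, the $K_i$ are independent. By Chebyshev's inequality, outside a set of outputs of probability $O(1/l)$, the conditional variance of $J$ is at least $l\bar v/2$ and the total conditional third moment is at most $cl$. For such outputs, (8) holds conditionally on $Y^l$.

By a change of measure, the conditional left side of (8) is the probability that an independent codeword has information density at least $t$. The union bound, followed by the unconditional form of (8), gives

$$\Pr[\text{error},\,J>\gamma]\le\frac cl+\frac{c(M-1)}{\sqrt l}\,\mathbb E\bigl[e^{-J}1\{J>\gamma\}\bigr]\le\frac{c_1}{\sqrt l},$$

where $c_1$ does not depend on $\gamma$.

Now fix a message. By Markov's and Chebyshev's inequalities, each of the following holds with probability at least $3/4$ over the codebook:

- For this message and codebook, $\Pr[\text{error},\,J>\gamma]\le4c_1/\sqrt l$.
- Its codeword satisfies $|\sum_iV(K_i)-lV_\epsilon|\le c\sqrt l$.

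Also $D(K_i)=C$ almost surely. Take $\gamma=lC-z\sqrt{lV_\epsilon}-c_2$, with $c_2$ a large constant. For a codeword with the second property and for large $l$, Berry–Esseen gives $\Pr[J\le\gamma]\le\epsilon-4c_1/\sqrt l$.

A message with both properties thus has error probability at most $\epsilon$. Some codebook has at least $M/2$ such messages, and we discard the others. ∎

## Appendix D: Proof of Theorem 2

For $g\in\mathcal G$, put $u=g/\sqrt l$ and define the densities

$$q_g=q^*\,\frac{1+u+u^2}{1+\mathbb E_{q^*}[u^2]},\qquad \bar q=\frac1{|\mathcal G|}\sum_{g\in\mathcal G}q_g^{\otimes l}.$$

Fix a codeword $K^l$ with empirical distribution $\nu$, and let $g$ attain the maximum in (4). Then

$$\ln\frac{w_{K^l}(Y^l)}{\bar q(Y^l)}\le\ln|\mathcal G|+J,\qquad J=\sum_i\ln\frac{w_{K_i}(Y_i)}{q_g(Y_i)}.$$

For all real $u$, we have $|\ln(1+u+u^2)-u|\le cu^2$ and $|\ln(1+u+u^2)|\le c|u|$. Hence, uniformly over codewords,

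$$\mathbb E[J]=lD(\nu)-\sqrt l\,\mathbb E_{q_\nu}[g]+O(1),\qquad\sqrt{\operatorname{Var}J}=\sqrt{lV(\nu)}+O(1).$$

The summands have bounded third moments, and $V(\nu)\ge\min_{\mathcal K}V>0$. Put $d=C-D(\nu)$. By Berry–Esseen and (4), the $(\epsilon+l^{-1/2})$-quantile of $J$ is at most

$$lD(\nu)-\sqrt l\,\mathbb E_{q_\nu}[g]-z\sqrt{lV(\nu)}+O(1)\le lC-z\sqrt{lv}+\eta\sqrt l-ld+A\sqrt{ld}+O(1).$$

Since $A\sqrt{ld}-ld\le A^2/4$, there is a single threshold $\gamma=lC-z\sqrt{lv}+\eta\sqrt l+O(1)$ such that every codeword satisfies

$$\Pr[\ln(w_{K^l}/\bar q)\le\gamma]\ge\epsilon+l^{-1/2}.\tag{9}$$

Consider a code with $M$ codewords and average error probability at most $\epsilon$. Split each decoding region according to the event in (9). The regions have total $\bar q$-measure at most one, so

$$1-\epsilon\le1-\epsilon-l^{-1/2}+e^\gamma/M.$$

Thus $\ln M\le\gamma+\frac12\ln l$. ∎

## Appendix E: Proof of Theorem 4

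Let $q_j$ be the output density of USTM over $j$ antennas, let $k^{(j)}$ be its eigenvalue vector, and put $D_j(k)=D(w_K\|q_j)$. By Lemma 1 and the bound $I(\nu)\le\int D_j\,d\nu$, this input achieves capacity if and only if $k^{(j)}$ maximizes $D_j$.

### A. The USTM Output Density

Assume $T\ge2m$ and $\mu=T\rho/m\ge1$, and put $\alpha=\mu/(1+\mu)$. Then

$$-\ln q_m(Y)=\text{const}+(1-\alpha)\|Y\|^2+\Psi,\qquad\Psi=-\ln\mathbb E_\Pi\,e^{-\alpha\operatorname{tr}((I-\Pi)YY^H)}.$$

The function $\Psi$ depends only on the eigenvalues $a_1\ge\dots\ge a_T$ of $\alpha YY^H$, and it is nondecreasing in each of them.

By the cosine-sine decomposition, the diagonal blocks of $\Pi$ are $I-G^HG$ and $GG^H$, where $G$ is a $(T-m)\times m$ matrix whose law is invariant under left and right unitary multiplication. Its squared singular values have the Jacobi density, proportional to $\Delta(s)^2\prod_is_i^{T-2m}$ on $[0,1]^m$ [16, Ch. 3]. Lebesgue measure induces the same density. Hence $G$ is uniform on the unit ball $\mathcal B$ of the operator norm. Indexing its rows by $j>m$, we obtain

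$$\Psi=\sum_{j>m}a_j-\ln\mathbb E\exp\Bigl(-\sum_{i\le m<j}(a_i-a_j)|G_{ji}|^2\Bigr).\tag{10}$$

With $\kappa=\pi^{m(T-m)}/\operatorname{vol}\mathcal B$, this yields

$$(T-m)\sum_{i\le m}\ln a_i-\ln\kappa\le\Psi\le\sum_{j>m}a_j+(T-m)\sum_{i\le m}\ln(1+a_i)+c .\tag{11}$$

For the lower bound, set $a_j=0$ for $j>m$ and integrate over all matrices $G$. For the upper bound, restrict the integral to $|G_{ji}|^2\le T^{-2}(1+a_i)^{-1}$.

### B. Proof of Part (a)

Constants in this subsection do not depend on $\mu$. Order $k_1\ge\dots\ge k_T\ge1$, and put $t_i=k_i/\mu\le m+1$ for $i\le m$. We have

$$D_m(k)=\text{const}(\mu)+(1-\alpha)N\sum_ik_i+\mathbb E\Psi-N\sum_i\ln k_i.\tag{12}$$

*Step 1: Localization.* Write $Y=K^{1/2}Z$ with $K$ diagonal. Let $H$ consist of the first $m$ rows of $Z$, and let $\sigma$ be the least eigenvalue of $HH^H$. Then $a_i\le k_i\|Z\|^2$ for all $i$, and $a_i\ge\alpha k_i\sigma$ for $i\le m$. For $j>m$, either $k_j=1$ (if $m=m_t$) or $a_j=0$ (if $m=N$). So (11) gives

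$$\Bigl|\Psi-(T-m)\sum_{i\le m}\ln k_i\Bigr|\le c\bigl(1+\|Z\|^2+|\ln\sigma|\bigr).\tag{13}$$

Also $(1-\alpha)\|Y\|^2\le m\|Z\|^2$. Thus each central moment of $\ln(w_K/q_m)$ is bounded uniformly in $k$ and $\mu$. Moreover,

$$D_m(k)-D_m(k^{(m)})\le(T-m-N)\sum_{i\le m}\ln t_i-N\sum_{j>m}\ln k_j+c .$$

Since $T>m+N$, there is a constant $\beta$ such that $D_m(k)\le D_m(k^{(m)})-1$ outside the box

$$\mathcal R=\{t_i\in[\beta^{-1},\beta]\ \ (i\le m),\quad k_j\in[1,\beta]\ \ (j>m)\}.$$

*Step 2: The limit on $\mathcal R$.* Write $Y=\binom{\sqrt\mu B}{W}$, where the rows of $B$ have variances $t_i$ and the rows of $W$ have variances $k_j$. Let $P$ be the projection onto $\ker B$.

Fix $W$ and a full-rank $B$, and let $\mu\to\infty$. The numbers $a_i/\mu$, $i\le m$, tend to the eigenvalues of $BB^H$, and $\sum_{j>m}a_j\to\|WP\|^2$. Rescaling $G_{ji}$ by $\sqrt{a_i-a_j}$ in (10) gives

$$\Psi-m(T-m)\ln\mu\to(T-m)\ln\det(BB^H)+\|WP\|^2-\ln\kappa .\tag{14}$$

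By (11), the left side is dominated by $c(1+\|B\|^2+\|W\|^2+|\ln\det BB^H|)$. Derivatives in $t_i$ and $k_j$ may be placed on the Gaussian density of $(B,W)$. Hence, up to an additive constant depending on $\mu$, the function $D_m$ converges in $C^2(\mathcal R)$ to

$$\sum_{i\le m}\bigl[Nt_i+(T-m-N)\ln t_i\bigr]+\sum_{j>m}\bigl[(N-m)k_j-N\ln k_j\bigr].$$

*Step 3: The maximum.* For large $\mu$, it follows that $D_m$ is increasing and uniformly strongly concave in $t$ on $\mathcal R$. It is also symmetric in $t$. If some $k_j>1$ with $j>m$ is admissible, then $N=m$, and so $\partial D_m/\partial k_j\le-N/(2\beta)$.

Let $t^*$ be the vector with entries $1+1/\mu$, which corresponds to $k^{(m)}$. The power constraint gives $\sum t_i\le\sum t_i^*$. First lower each $k_j$, $j>m$, to $1$, and then use concavity at $t^*$. For admissible points of $\mathcal R$, this gives

$$D_m(k^{(m)})-D_m(k)\ge c\Bigl(\|t-t^*\|^2+\sum_{j>m}(k_j-1)\Bigr).\tag{15}$$

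Together with Step 1, this shows that USTM is optimal and that $q^*=q_m$. Every optimal input is supported on the orbit of $k^{(m)}$. Hence $C=\mathbb E[S_m]$ and $V_\epsilon=v:=\operatorname{Var}[S_m]$.

*Step 4: The remainder.* The domination in Step 2 shows that $V$ is Lipschitz on $\mathcal R$, uniformly in $\mu$. By (14), $v$ tends to the positive limit

$$\operatorname{Var}\bigl[(T-m)\ln\det(HH^H)-\|W(I-P)\|^2\bigr].$$

Using (15) on $\mathcal R$ and Step 1 elsewhere, we get

$$|V(K)-v|\le c\sqrt{C-D(K)}.\tag{16}$$

So (4) holds with $\mathcal G=\{0\}$ and $\eta=0$.

It remains to check that the constants in Appendices C and D are uniform in $\rho$. They depend only on $\epsilon$, on the constant in (16), on central moments of $\imath$ up to order six, and on lower bounds for $v$, $V(\nu)$, and $\bar v$. Only the last two remain to be treated.

If $V(\nu)<v/2$, then (16) gives $C-D(\nu)\ge c$, and (9) follows for large $l$ from Chebyshev's inequality. So Appendix D is needed only when $V(\nu)\ge v/2$.

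Given $Y$, the variable $\imath$ equals a constant minus $\sum(a_i-a_j)|G_{ji}|^2$. The posterior density of $G$ on $\mathcal B$ is proportional to the exponential in (10). As $\mu\to\infty$, this sum converges in law to a Gamma variable of shape $m(T-m)$. Fatou's lemma gives $\liminf\bar v\ge m(T-m)$.

### C. Proof of Parts (b)–(d)

*(b)* The Hessian of $D_1$ in $k$ is jointly continuous in $(k,\rho)$. At $\rho=0$, we have $D_1=N\sum_i(k_i-1-\ln k_i)$. For small $\rho$, the symmetric function $D_1$ is therefore strongly convex on the simplex of admissible $(k_1,\dots,k_r)$.

Its maximizers are the vertices, which are the permutations of $k^{(1)}$. Its deficit is at least a constant times the squared distance to the nearest vertex. Thus USTM over one antenna is optimal. Since $V$ is smooth, (16) holds with $v=\operatorname{Var}[S_1]$, and Theorems 1 and 2 apply.

*(c)* Here $N=T-m=m$. Take any admissible $k$ with $k_m=1$, and let $K_1=\operatorname{diag}(k_1,\dots,k_m)$. Then $Y^HY=H^HK_1H+W^HW$, where $H$ and $W$ are independent standard Gaussian $m\times m$ matrices. Since $K_1^{-1}\succeq e_me_m^H$,

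$$\det(Y^HY)\ge\det K_1\,\det(H^HH)\,\bigl(1+\|WH^{-1}e_m\|^2\bigr).$$

In (12), use the lower bound of (11) at $k$ and the limit (14) at $k^{(m)}$. This gives

$$D_m(k)-D_m(k^{(m)})\ge m\,\mathbb E\ln\bigl(1+\|WH^{-1}e_m\|^2\bigr)-o(1),$$

which is positive for large $\rho$.

*(d)* For each $j\le r$, the set of SNRs at which $k^{(j)}$ maximizes $D_j$ is closed in $(0,\infty)$. These sets are pairwise disjoint, because $q^*$ is unique and $\mathbb E\|y_1\|^4=(\operatorname{tr}K)^2+\operatorname{tr}K^2$ distinguishes the $q_j$. By (a) and (b), at least two of them are nonempty. Since $(0,\infty)$ is connected, their union has a nonempty open complement. ∎

## References

[1] G. Durisi, T. Koch, J. Östman, Y. Polyanskiy, and W. Yang, "Short-packet communications over multiple-antenna Rayleigh-fading channels," *IEEE Trans. Commun.*, 2016; arXiv:1412.7512.

[2] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

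[3] C. Qi and T. Koch, "On noncoherent multiple-antenna Rayleigh block-fading channels at finite blocklength," arXiv:2503.01504.

[4] J. H. B. Kemperman, "On the Shannon capacity of an arbitrary channel," *Indag. Math.*, 1974.

[5] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, 1999.

[6] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, 2002.

[7] W. Yang, G. Durisi, and E. Riegler, "On the capacity of large-MIMO block-fading channels," arXiv:1202.0168.

[8] A. Lancho, T. Koch, and G. Durisi, "On single-antenna Rayleigh block-fading channels at finite blocklength," arXiv:1706.07778.

[9] A. Lancho, J. Östman, G. Durisi, T. Koch, and G. Vazquez-Vilar, "Saddlepoint approximations for short-packet wireless communications," arXiv:1904.10442.

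[10] A. Collins and Y. Polyanskiy, "Coherent multiple-antenna block-fading channels at finite blocklength," arXiv:1704.06962.

[11] Y. Polyanskiy, *Channel Coding: Non-Asymptotic Fundamental Limits*, Ph.D. thesis, Princeton University, 2010.

[12] M. Tomamichel and V. Y. F. Tan, "A tight upper bound for the third-order asymptotics for most discrete memoryless channels," arXiv:1212.3689.

[13] P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," arXiv:1311.0181.

[14] M. Kieburg and J. Zhang, "Derivative principles for invariant ensembles," *Adv. Math.*, 2023.

[15] E. Abbe, S.-L. Huang, and E. Telatar, "Proof of the outage probability conjecture for MISO channels," arXiv:1103.5478.

[16] P. J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010.
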